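\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{Counting isospectral coverings}
\author{Claude}
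\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of a finite covering depends only on the induced representation of the fundamental group of the base. We prove that the largest number of coverings of degree at most~$n$ inducing one and the same representation is~$2^{(1/4+o(1))(\log_2 n)^2}$. Hence the families of isospectral Riemann surfaces found by Brooks, Gornet and Gustafson are asymptotically the largest that Sunada's method can produce, including the constant in the exponent. We also show that all isospectral coverings of a generic hyperbolic surface of genus at least three arise from this method, so the same formula counts them. It also gives the largest number of number fields of degree at most~$n$ with a common zeta function.
\end{abstract}

\maketitle

\section{Introduction}

This article determines, to first order in the exponent, how many coverings can be made isospectral by the method of Sunada. The answer is the same for graphs, for Riemann surfaces and for number fields.

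\medskip

Let us begin with an informal account. The definitions can be found in Sections~\ref{sec:background} and~\ref{sub:families}, and the formal statement is Theorem~\ref{thm:main}. All logarithms are in base~$2$.

A connected covering of degree~$n$ of a graph corresponds to a subgroup~$H$ of index~$n$ in its fundamental group. Cimasoni and Kassel~\cite{CK} show that a twisted adjacency operator on the covering is conjugate to the operator on the base twisted by the induced representation. In particular, the spectrum of the covering sees~$H$ only through the representation~$1^\#$ induced by the trivial one. Non-conjugate subgroups can induce the same representation. This is the mechanism behind Gassmann's number fields with equal zeta functions~\cite{Gas} and Sunada's isospectral manifolds~\cite{Sun}. Let us call a set of such subgroups a \emph{Sunada family}, and ask how large it can be.

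The question comes from the problem of the size of isospectral sets of Riemann surfaces, see~\cite[Chapter~13]{Bus}. Buser proved that such a set has at most~$e^{720g^2}$ elements in genus~$g$, and Parlier~\cite{Par} improved this to~$g^{O(g)}$. The largest known sets are the Sunada families of Brooks, Gornet and Gustafson~\cite{BGG}, which have~$2^{(1/4-o(1))(\log g)^2}$ elements for a sequence of genera. Superpolynomial families of other locally symmetric spaces were later built in~\cite{McR,BL}. As far as we know, even an exponential growth of Sunada families had not been excluded.

Our main result is that a Sunada family of index~$n$, in any group, has at most
\[
2^{(1/4+o(1))(\log n)^2}
\]
elements. This matches the construction of~\cite{BGG}.

\medskip

Here are some consequences, which are detailed in Section~\ref{sec:app}.

First, Sunada's method yields at most~$2^{(1/4+o(1))(\log g)^2}$ mutually isospectral Riemann surfaces of genus~$g$, whatever the base orbifold. For non-arithmetic surfaces, this remains true if the method is applied repeatedly over different bases (Corollary~\ref{cor:surfaces}).

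Next, let~$Y$ be a generic closed hyperbolic surface of genus at least~$3$. We prove that two finite coverings of~$Y$ are isospectral \emph{only if} they induce the same representation. Therefore, the formula above gives the largest number of isospectral coverings of~$Y$ of degree at most~$n$, with no assumption on how they are constructed (Theorem~\ref{thm:generic}). A converse to Sunada's theorem for generic metrics of variable curvature is due to Pesce~\cite{Pes}. In constant curvature there is an additional obstacle, because the length spectrum always has unbounded multiplicities~\cite{Hor,Ran}.

Finally, the same formula gives the largest number of number fields of degree at most~$n$ that share a Dedekind zeta function (Corollary~\ref{cor:fields}).

\medskip

In the proof, we fix the representation~$V$, and regard each covering inducing~$V$ as an orthonormal basis of~$V$ permuted by the group. An unknown subgroup is then identified by drawing random elements from it. If each draw reveals~$i$ bits of information, we show that about~$\log n-i$ draws suffice, and the product of these two numbers is at most~$\frac14(\log n)^2$. The use of logarithmically many random elements is in the spirit of Alon and Roichman~\cite{AR}. The choice of a time at which an entropy has stopped decreasing is a well-known device, see e.g.~\cite{RT,Tao}. The classification of finite simple groups is not used.

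We should stress one limitation. We do not bound arbitrary isospectral sets of Riemann surfaces: for those, the gap between~\cite{BGG} and~\cite{Par} remains. What we show is that a faster growing family cannot consist of coverings of a generic surface, nor be a Sunada family.

\medskip

Section~\ref{sec:background} collects standard facts on twisted operators, permutation representations and entropy. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:app} is devoted to graphs, surfaces and number fields.

\section{Background on coverings, representations and entropy}
\label{sec:background}

Nothing in this section is new. We follow~\cite{CK} for twisted operators, \cite{Ser} for representations, and~\cite{CT} for entropy.

\subsection{Coverings and twisted operators}
\label{sub:twisted}

Let~$\Gamma$ be a finite connected graph with edge-weights~$(x_e)$. A representation~$\rho$ of~$\pi_1(\Gamma)$ in a finite-dimensional complex vector space~$W$ is the monodromy of a connection, i.e. of a family of automorphisms~$\varphi_e$ of~$W$ indexed by the directed edges, with~$\varphi_{\bar e}=\varphi_e^{-1}$. The \emph{twisted adjacency operator} acts on~$W$-valued functions on the vertices by
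\[
(\A_\Gamma^\rho f)(v)=\sum_{e\colon v\to v'}x_e\,\varphi_e(f(v'))\,.
\]
Its conjugacy class depends only on the isomorphism class of~$\rho$.

Connected coverings of degree~$n$, up to equivalence, correspond to conjugacy classes of subgroups of index~$n$ in~$\pi_1(\Gamma)$. They are endowed with the lifted weights. We write~$\rho^\#$ for the representation induced by a representation~$\rho$ of a subgroup of finite index.

\begin{theorem}[{\cite[Theorem~3.6]{CK}}]
\label{thm:CK}
If~$\widetilde\Gamma\to\Gamma$ is a finite connected covering and~$\rho$ is a representation of~$\pi_1(\widetilde\Gamma)$, then~$\A_{\widetilde\Gamma}^\rho$ is conjugate to~$\A_\Gamma^{\rho^\#}$.
\end{theorem}

\subsection{Permutation representations}
\label{sub:perm}

Let~$G$ be a finite group. Given a unitary representation~$W$ of~$G$ and a subgroup~$M$, we write~$W^M$ for the space of~$M$-fixed vectors. The orthogonal projection onto~$W^M$ is~$P_M=\frac{1}{|M|}\sum_{g\in M}g$.

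Let~$H$ be a subgroup of index~$n$, and let~$V$ be a unitary representation isomorphic to the representation~$1^\#$ induced from~$H$. Then~$V$ contains a unit vector~$v_H$ with stabiliser~$H$ whose~$G$-orbit is an orthonormal basis. Averaging over an orbit of~$M$ gives
\begin{equation}
\label{equ:orbit}
\|P_M\,gv_H\|^2=\frac{1}{[M:M\cap gHg^{-1}]}\qquad(g\in G).
\end{equation}
A~$G$-invariant subspace~$V'$ has an orthogonal projection with constant diagonal in this basis. Hence, the component of~$v_H$ in~$V'$ has squared norm~$\dim(V')/n$.

For an irreducible representation~$\pi$ of~$G$, let~$d_\pi$ be its degree and~$m_\pi$ its multiplicity in~$V$. By Frobenius reciprocity, we have~$m_\pi=\dim\pi^H$. If~$H'$ is another subgroup of index~$n$, then computing the trace of~$P_HP_{H'}$ in the regular representation in two ways yields
\begin{equation}
\label{equ:intersection}
\frac{|H\cap H'|}{|H|}=\frac1n\sum_\pi d_\pi\tr_\pi(P_HP_{H'})\,.
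\end{equation}
All the terms in this sum are non-negative.

\subsection{Entropy}
\label{sub:entropy}

We denote Shannon entropy by~$\Ent$, and the relative entropy of two probability measures by~$D(\PP\|\mathbb Q)$. Applying the data processing inequality to the indicator of an event~$E$ gives
\begin{equation}
\label{equ:classical}
\PP(E)\log\frac{1}{\mathbb Q(E)}\le D(\PP\|\mathbb Q)+1\,.
\end{equation}

A \emph{density matrix} on a Hermitian space of dimension~$n$ is a positive semi-definite operator~$\omega$ of trace~$1$. Its entropy~$\Ent(\omega)=-\tr(\omega\log\omega)$ lies between~$0$ and~$\log n$. If the image of a density matrix~$\omega'$ is contained in that of~$\omega$, set~$D(\omega'\|\omega)=\tr(\omega'(\log\omega'-\log\omega))$. This number is non-negative, and does not increase under measurements~\cite{Lin}. For an orthogonal projection~$P$ with~$P\omega'=\omega'$, the measurement~$\{P,1-P\}$ gives
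\begin{equation}
\label{equ:quantum}
\tr(P\omega)\ge 2^{-D(\omega'\|\omega)}\,.
\end{equation}

\section{Coverings with the same induced representation}
\label{sec:main}

Sunada families are defined in Section~\ref{sub:families}. In Section~\ref{sub:main}, we state the main theorem and derive the lower bound from the example of~\cite{BGG}. The upper bound occupies Sections~\ref{sub:random}--\ref{sub:end}.

\subsection{Sunada families}
\label{sub:families}

\begin{definition}
Two subgroups of finite index of a group~$\Lambda$ are \emph{Gassmann equivalent} if their trivial representations induce isomorphic representations of~$\Lambda$. A \emph{Sunada family} is a set of Gassmann equivalent subgroups, no two of which are conjugate. We write~$\sF(n)$ for the supremum of the cardinalities of the Sunada families of index at most~$n$, over all groups.
\end{definition}

\begin{remark}
\label{rem:Gassmann}
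\begin{enumerate}[(i)]
\item Gassmann equivalent subgroups have the same index and the same normal core. Dividing by this core, one can always assume that~$\Lambda$ is finite.
\item In a finite group, two subgroups are Gassmann equivalent if and only if they meet each conjugacy class in the same number of elements.
\item Let~$\Lambda'$ be of finite index in~$\Lambda$. By induction in stages, subgroups that are Gassmann equivalent in~$\Lambda'$ remain so in~$\Lambda$. Moreover, a~$\Lambda$-conjugacy class of subgroups of~$\Lambda'$ splits into at most~$[\Lambda:\Lambda']$ classes under~$\Lambda'$.
\end{enumerate}
\end{remark}

\begin{example}[\cite{BGG}]
\label{ex:BGG}
Let~$F$ be the field with~$2^r$ elements, and let~$G=F^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')\,.
\]
This~$2$-group is generated by~$2r$ elements. Each additive map~$f\colon F\to F$ defines a subgroup~$H_f=\{(x,0,f(x))\,|\,x\in F\}$ of index~$4^r$. Conjugation by~$(x',y',z')$ sends~$(x,0,z)$ to~$(x,0,z+xy')$. So for~$x\neq0$, the set~$\{(x,0,z)\,|\,z\in F\}$ is a conjugacy class, and every~$H_f$ meets it exactly once. The subgroups~$H_f$ are therefore Gassmann equivalent. Two of them are conjugate exactly when the difference of the maps is~$F$-linear. This gives a Sunada family with~$2^{r^2-r}$ elements.
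\end{example}

\subsection{The main result}
\label{sub:main}

\begin{theorem}
\label{thm:main}
As~$n$ tends to infinity, we have
\[
\log\sF(n)=\Big(\frac14+o(1)\Big)(\log n)^2\,.
\]
Sunada families of this size and of index at most~$n$ exist in finite~$2$-groups, and in any given group that maps onto a free group of rank two.
\end{theorem}

\begin{proof}[Proof of the lower bound]
For~$2$-groups, take~$r=\lfloor\frac12\log n\rfloor$ in Example~\ref{ex:BGG}. Now let~$\Lambda$ map onto a free group of rank two, and let~$r$ be maximal with~$2r\cdot4^r\le n$. A subgroup of index~$2r$ of this free group has rank~$2r+1$. Its preimage~$\Lambda'$ in~$\Lambda$ therefore maps onto the group of Example~\ref{ex:BGG}. By Remark~\ref{rem:Gassmann}~(iii), the preimages of the~$H_f$ in~$\Lambda'$ yield a Sunada family in~$\Lambda$ with at least~$2^{r^2-r}/2r$ elements. Since~$r=\frac12\log n-O(\log\log n)$, the claim follows.
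\end{proof}

For the upper bound, we fix the following data until the end of Section~\ref{sec:main}: a finite group~$G$, a unitary representation~$V$ of dimension~$n\ge2$, and a non-empty set~$\cF$ of subgroups whose trivial representations all induce~$V$. We allow conjugate subgroups in~$\cF$. Set~$k=\log n$, and let~$N=|G|/n$ be the common order of these subgroups. For each~$H\in\cF$, choose a vector~$v_H\in V$ as in Section~\ref{sub:perm}. We shall prove that~$\log|\cF|\le(\frac14+o(1))k^2$, uniformly in~$G$.

\subsection{Fixed vectors of random elements}
\label{sub:random}

\begin{lemma}
\label{lemma:halving}
Let~$W$ be a unitary representation of a finite group~$M$, and let~$L$ be the subgroup generated by~$T$ independent uniform elements of~$M$. Then
\[
\EE\big[\dim W^L-\dim W^M\big]\le2^{-T}\dim W\,.
\]
\end{lemma}

\begin{proof}
Let~$W'$ be a subspace orthogonal to~$W^M$, with orthogonal projection~$P$. For~$h\in M$, the operator~$\frac14(2+h+h^{-1})$ is positive semi-definite, and is the identity on the vectors fixed by~$h$. Therefore
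\[
\dim\{w\in W'\,|\,hw=w\}\le\tfrac14\tr\big(P(2+h+h^{-1})\big)\,.
\]
Since~$PP_M=0$, the average of the right-hand side over~$h\in M$ is~$\frac12\dim W'$. Apply this~$T$ times, starting with the orthogonal complement of~$W^M$.
\end{proof}

\begin{lemma}
\label{lemma:stab}
Let~$K$ be a subgroup of~$G$. At most~$2q^{k+2}$ subgroups of~$K$ of index at most~$q$ are the stabiliser in~$K$ of a vector of~$V$.
\end{lemma}

\begin{proof}
Such a subgroup~$M$ is the pointwise stabiliser of~$V^M$ in~$K$. Set~$T=\lceil k\rceil+1$. By Lemma~\ref{lemma:halving}, at least half of the tuples in~$M^T$ generate a subgroup~$L$ with~$V^L=V^M$. Each of these tuples determines~$M$. The subgroups under consideration thus give rise to disjoint subsets of~$K^T$, each of size at least~$\frac12(|K|/q)^T$.
\end{proof}

Taking~$K=G$, we already get~$\log|\cF|\le k^2+2k+1$, which is the correct order of magnitude. To find the constant, we need to measure how much each random element reveals.

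\medskip

Let~$\bH$ be a uniform element of~$\cF$. Given~$\bH$, let~$h_1,h_2,\dots$ be independent uniform elements of~$\bH$, and write~$S_t=(h_1,\dots,h_t)$. For a tuple~$S$, let~$\cF(S)$ be the set of members of~$\cF$ containing all the entries of~$S$. Since all members have order~$N$, the law of~$\bH$ given~$S_t$ is uniform on~$\cF(S_t)$. The law of~$h_{t+1}$ given~$S_t$ is therefore
\[
\mu_t(g)=\frac{|\cF(S_t,g)|}{N\,|\cF(S_t)|}\,.
\]
Let us set
\[
J_t=\log\frac{|\cF(S_t)|}{|\cF(S_{t+1})|}=-\log\big(N\mu_t(h_{t+1})\big)\ge0\,,\qquad
i_t=\EE[J_t]=\Ent(h_{t+1}\,|\,S_t)-\log N\,.
\]
The sequence~$(h_t)$ is exchangeable and takes its values in a set of size~$nN$. This implies that~$k\ge i_0\ge i_1\ge\dots\ge0$. Moreover, for every~$T\ge0$, we have
\begin{equation}
\label{equ:chain}
\log|\cF|=\sum_{t<T}i_t+\EE\big[\log|\cF(S_T)|\big]\,.
\end{equation}

\subsection{Elements that almost normalise a member}
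\label{sub:normalise}

In Example~\ref{ex:BGG}, a draw reveals about~$r$ bits, and each~$H_f$ has index~$2^r$ in its normaliser. The next proposition says that a similar relation always holds after a few draws.

\begin{prop}
\label{prop:normalise}
For every~$\eps\in(0,\frac12)$, there are constants~$c,R>0$, depending only on~$\eps$, with the following property. If~$k$ is large enough in terms of~$\eps$, then there exist an integer~$t\le\eps k$, a member~$H\in\cF$ and a subset~$\Sigma\subset G$ such that
\[
\frac{|\Sigma|}{|G|}\ge c\,2^{\,i_t-k-\eps k}\qquad\text{and}\qquad[H:H\cap gHg^{-1}]\le R\quad\text{for all }g\in\Sigma\,.
\]
\end{prop}

\begin{proof}
The constants are
\[
s=\big\lceil2^{1+16/\eps^2}\big\rceil\,,\qquad b=s+1\,,\qquad c=\frac{\eps}{8s}\,,\qquad R=b^2\,2^{(1+4b/\eps)/c}\,.
\]

We first choose the time~$t$. Let~$\omega_t$ be the average over~$H\in\cF(S_t)$ of the orthogonal projections onto the lines~$\mathbb Cv_H$. This is a random density matrix on~$V$. Its image decreases with~$t$, and~$\EE[\omega_{t+1}\,|\,S_t]=\omega_t$. Setting~$D_t=D(\omega_{t+1}\|\omega_t)$, it follows that
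\[
\EE[D_t]=\EE[\Ent(\omega_t)]-\EE[\Ent(\omega_{t+1})]\,.
\]
Hence~$\sum_t\EE[D_t]\le k$. We also have~$\sum_{t\ge b}(i_{t-b}-i_t)\le bk$. For large~$k$, the interval~$[b,\eps k]$ contains at least~$\eps k/2$ integers, so one of them satisfies
\begin{equation}
\label{equ:time}
\EE[D_t]\le4/\eps\qquad\text{and}\qquad i_{t-b}-i_t\le4b/\eps\,.
\end{equation}
We fix this~$t$, and write~$g=h_{t+1}$.

Next, let~$E_0$ be the event~$\{J_t\ge i_t-\eps k\}$. We claim that~$\PP(E_0)\ge\eps/2$. This is obvious if~$i_t\le\eps k$. Otherwise, note that~$J_t>k+u$ means~$\mu_t(g)<2^{-u}/|G|$, which has probability at most~$2^{-u}$. So the positive part of~$J_t-k$ has expectation less than~$2$, and
\[
i_t=\EE[J_t]\le(i_t-\eps k)+k\,\PP(E_0)+2\,.
\]
This proves the claim for~$k\ge4/\eps$. By~\eqref{equ:time} and Markov's inequality, the event
\[
E_1=E_0\cap\{D_t\le16/\eps^2\}\,,
\]
which depends only on~$S_{t+1}$, has probability at least~$\eps/4$.

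We now introduce a second random subgroup~$\bH'$, which is uniform in~$\cF(S_t)$ conditionally on~$S_{t+1}$. The pair~$(\bH',S_t)$ has the same law as~$(\bH,S_t)$, and~$g$ is independent of~$\bH'$ given~$S_t$. Let~$M$ be the subgroup generated by~$h_1,\dots,h_t$ and~$g$. It is contained in every member of~$\cF(S_{t+1})$, so~$P_M\omega_{t+1}=\omega_{t+1}$. On the event~$E_1$, Equations~\eqref{equ:orbit} and~\eqref{equ:quantum} give
\[
\EE\Big[\frac{1}{[M:M\cap\bH']}\;\Big|\;S_{t+1}\Big]=\tr(P_M\omega_t)\ge2^{-D_t}\ge\frac2s\,.
\]
On this event, the index~$[M:M\cap\bH']$ is thus at most~$s$ with conditional probability at least~$1/s$. This index is the size of the~$M$-orbit of the base point of~$G/\bH'$, and this orbit contains the~$b=s+1$ points
\[
h_j\,g\bH'\,,\qquad t-b<j\le t\,.
\]
Writing~$E_2$ for the event that two of these points coincide, we have shown that
\begin{equation}
\label{equ:collision}
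\PP(E_0\cap E_2)\ge\frac{\eps}{4s}=2c\,.
\end{equation}

We now show that such a coincidence is unlikely unless the whole~$\bH'$-orbit of~$g\bH'$ is small. This orbit has size~$[\bH':\bH'\cap g\bH'g^{-1}]$. Let~$E_3$ be the event that this size exceeds~$R$. Write~$B=(h_{t-b+1},\dots,h_t)$, and regard~$\PP$ as the law of~$(\bH',S_{t-b},B,g)$. Let~$\mathbb Q$ be the law obtained from~$\PP$ by making~$B$ and~$g$ conditionally independent given~$(\bH',S_{t-b})$. Then~$D(\PP\|\mathbb Q)$ is a conditional mutual information, and
\begin{align*}
D(\PP\|\mathbb Q)&=\Ent(g\,|\,\bH',S_{t-b})-\Ent(g\,|\,\bH',S_t)\\
&\le\Ent(g\,|\,S_{t-b})-\Ent(g\,|\,S_t)=i_{t-b}-i_t\le4b/\eps\,.
\end{align*}
Under~$\mathbb Q$, and given~$(\bH',S_{t-b},g)$, the entries of~$B$ are independent and uniform in~$\bH'$. The~$b$ points above are then independent and uniform in the~$\bH'$-orbit of~$g\bH'$, so~$\mathbb Q(E_2\cap E_3)\le b^2/R$. By~\eqref{equ:classical} and the choice of~$R$, we get~$\PP(E_2\cap E_3)\le c$. Together with~\eqref{equ:collision}, this yields~$\PP(E_0\setminus E_3)\ge c$.

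Finally, fix a value~$(H,S)$ of~$(\bH',S_t)$ given which~$E_0\setminus E_3$ has probability at least~$c$. Let~$\Sigma$ be the set of values of~$g$ for which this event then occurs. Since~$E_3$ fails, we have~$[H:H\cap gHg^{-1}]\le R$ for~$g\in\Sigma$. Since~$E_0$ holds, we have~$\mu_t(g)\le2^{\eps k-i_t}/N$ for~$g\in\Sigma$. As~$\mu_t(\Sigma)\ge c$ and~$|G|=2^kN$, the lower bound on~$|\Sigma|$ follows.
\end{proof}

\subsection{End of the proof}
\label{sub:end}

The conclusion of Proposition~\ref{prop:normalise} concerns a single member of~$\cF$. However, it constrains the representation~$V$, which all the members share.

\begin{prop}
\label{prop:stop}
Suppose that some~$H\in\cF$ satisfies~$[H:H\cap gHg^{-1}]\le R$ for all~$g$ in a set~$\Sigma$ with~$|\Sigma|\ge\sigma|G|>0$. Let~$\eps\in(0,1)$ and~$T=\lceil\log(4R/(\eps\sigma))\rceil$. Then, with probability at least~$1-\eps$, we have
\[
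|\cF(S_T)|\le2\,(4R)^{k+2}\,(4Rn)^{\log(4R)}\,.
\]
\end{prop}

\begin{proof}
Call an irreducible representation~$\pi$ \emph{good} if~$m_\pi/d_\pi\ge\sigma/(2R)$. Let~$V'$ be the sum of the good isotypic components of~$V$, and set
\[
\beta=\frac{\dim V'}{n}=\frac1n\sum_{\pi\text{ good}}d_\pi m_\pi\,.
\]
Write~$v_H=v'+v''$ with~$v'\in V'$ and~$v''\perp V'$. Recall from Section~\ref{sub:perm} that~$\|v'\|^2=\beta$.

We first show that~$\beta\ge1/(2R)$. By Schur's lemma, the average of~$g^{-1}P_Hg$ over~$g\in G$ acts on the~$\pi$-isotypic component as the scalar~$m_\pi/d_\pi$. The average of~$\|P_Hgv''\|^2$ over~$G$ is thus at most~$\sigma/(2R)$. Hence, some~$g\in\Sigma$ satisfies~$\|P_Hgv''\|^2\le1/(2R)$. For this~$g$, Equation~\eqref{equ:orbit} gives
\[
\frac1R\le\|P_Hgv_H\|^2=\|P_Hgv'\|^2+\|P_Hgv''\|^2\le\beta+\frac1{2R}\,,
\]
as claimed.

Now let~$L$ be the subgroup generated by~$S_T$, and set
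\[
\eta=\frac1n\sum_{\pi\text{ good}}d_\pi\big(\dim\pi^L-m_\pi\big)\ge0\,.
\]
Lemma~\ref{lemma:halving}, applied to the group~$\bH$, gives
\[
\EE[\eta]\le\frac{2^{-T}}{n}\sum_{\pi\text{ good}}d_\pi^2\le2^{-T}\,\frac{2R}{\sigma}\,\beta\le\frac{\eps\beta}{2}\,.
\]
So~$\eta\le\beta/2$ with probability at least~$1-\eps$, and we assume from now on that this holds.

Let~$H'$ and~$H''$ belong to~$\cF(S_T)$. Both contain~$L$, so~$P_L-P_{H'}$ and~$P_L-P_{H''}$ are orthogonal projections. The trace of their product in~$\pi$ is non-negative, which means that
\[
\tr_\pi(P_{H'}P_{H''})\ge m_\pi-\big(\dim\pi^L-m_\pi\big)\,.
\]
Keeping only the good terms in~\eqref{equ:intersection}, we obtain~$|H'\cap H''|/N\ge\beta-\eta\ge1/(4R)$.

Fix~$H'$, and let us count the possible~$H''$. The intersection~$M=H'\cap H''$ is the stabiliser of~$v_{H''}$ in~$H'$, and has index at most~$4R$ in~$H'$. By Lemma~\ref{lemma:stab}, there are at most~$2(4R)^{k+2}$ choices for~$M$. Since~$[H'':M]\le4R$, the group~$H''$ is generated by~$M$ and at most~$\log(4R)$ further elements. Each of these only matters through its class in~$G/M$, a set with at most~$4Rn$ elements.
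\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix~$\eps\in(0,\frac12)$, and let~$k$ be large in terms of~$\eps$. Take~$t$, $c$ and~$R$ from Proposition~\ref{prop:normalise}. Proposition~\ref{prop:stop} applies with~$\sigma=c\,2^{i_t-k-\eps k}$, so with
\[
T=k-i_t+\eps k+O_\eps(1)\,,
\]
and yields~$\EE[\log|\cF(S_T)|]\le\eps\log|\cF|+O_\eps(k)$. In~\eqref{equ:chain}, we bound the first~$t$ terms of the sum by~$k$ and the others by~$i_t$. This gives
\[
(1-\eps)\log|\cF|\le tk+T\,i_t+O_\eps(k)\le i_t(k-i_t)+2\eps k^2+O_\eps(k)\le\Big(\frac14+2\eps\Big)k^2+O_\eps(k)\,.
\]
Families of bounded index have bounded size by Lemma~\ref{lemma:stab}. As~$\eps$ is arbitrary, the theorem follows from Remark~\ref{rem:Gassmann}~(i).
\end{proof}

\section{Spectral and arithmetic applications}
\label{sec:app}

Theorem~\ref{thm:main} counts coverings with equal spectral data whenever these data determine the induced representation. We treat graphs in Section~\ref{sub:graphs}, Riemann surfaces in Sections~\ref{sub:surfaces} and~\ref{sub:generic}, and number fields in Section~\ref{sub:fields}.

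\subsection{Graphs}
\label{sub:graphs}

Let~$\Gamma$ be a finite connected graph with positive edge-weights. Let us call two finite connected coverings of~$\Gamma$ \emph{strongly isospectral} if, for every representation~$\rho$ of~$\pi_1(\Gamma)$, their adjacency operators twisted by the restrictions of~$\rho$ have the same characteristic polynomial.

\begin{corollary}
\label{cor:graphs}
If~$\pi_1(\Gamma)$ has rank at least two, then the largest number of inequivalent, strongly isospectral coverings of~$\Gamma$ of degree at most~$n$ is~$2^{(1/4+o(1))(\log n)^2}$.
\end{corollary}

\begin{proof}
It is enough to check that two coverings are strongly isospectral if and only if the corresponding subgroups are Gassmann equivalent. The restriction of~$\rho$ to a subgroup induces~$\rho\otimes1^\#$. By Theorem~\ref{thm:CK}, the operator on the covering is therefore conjugate to~$\A_\Gamma^{\rho\otimes1^\#}$. This proves one implication.

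For the other one, let~$\chi$ be the character of~$1^\#$. The trace of the~$j$-th power of this operator is~$\sum_C x_j(C)\chi(C)\tr\rho(C)$. Here~$C$ runs over the conjugacy classes of~$\pi_1(\Gamma)$, and~$x_j(C)$ is the total weight of the closed walks of length~$j$ in the class~$C$. Finitely many classes occur, and they remain distinct in some finite quotient of the free group~$\pi_1(\Gamma)$, see~\cite[Section~I.4]{LS}. Letting~$\rho$ range over the irreducible representations of this quotient, we recover each product~$x_j(C)\chi(C)$. Since~$x_j(C)>0$ for some~$j$, we recover~$\chi$.
\end{proof}

\subsection{Sunada families of Riemann surfaces}
\label{sub:surfaces}

All our surfaces are closed, orientable and hyperbolic. Two of them form a \emph{Sunada pair} if they are the quotients of the hyperbolic plane~$\HH$ by Gassmann equivalent subgroups of a discrete group of isometries. They are then isospectral, i.e. their Laplacians have the same eigenvalues with the same multiplicities~\cite{Sun}.

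We use two classical facts. First, a closed hyperbolic~$2$-orbifold has area at least~$\pi/42$, so a surface of genus~$g$ covers it with degree at most~$168(g-1)$. Secondly, the commensurator of a non-arithmetic lattice in the isometry group of~$\HH$ is again a lattice~\cite[Chapter~IX]{Mar}.

\begin{corollary}
\label{cor:surfaces}
\begin{enumerate}[(i)]
\item The largest number of non-isometric surfaces of genus at most~$g$ given by a Sunada family in a discrete group of isometries of~$\HH$ is~$2^{(1/4+o(1))(\log g)^2}$.
\item A non-arithmetic surface of genus~$g$ is joined by chains of Sunada pairs to at most~$2^{(1/4+o(1))(\log g)^2}$ surfaces, up to isometry.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bound in~(i) is Theorem~\ref{thm:main} with~$n=168(g-1)$. For the lower bound, let~$\Lambda\backslash\HH$ be a non-arithmetic surface, and let~$\Lambda^+$ be the commensurator of~$\Lambda$. The group~$\Lambda$ maps onto a free group of rank two, so Theorem~\ref{thm:main} provides Sunada families in~$\Lambda$. The genus of the resulting surfaces is linear in the index. Subgroups giving isometric surfaces are conjugate in~$\Lambda^+$, so each isometry class occurs at most~$[\Lambda^+:\Lambda]$ times in such a family.

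To prove~(ii), let~$\Lambda\backslash\HH$ be the given surface. After suitable conjugations, all the discrete groups appearing in a chain are commensurable with~$\Lambda$, so they lie in~$\Lambda^+$. By Remark~\ref{rem:Gassmann}~(iii), the surface groups in the chain are Gassmann equivalent to~$\Lambda$ in~$\Lambda^+$. The upper bound of~(i) now applies.
\end{proof}

\subsection{Coverings of a generic surface}
\label{sub:generic}

Let~$\Lambda$ be the fundamental group of a surface~$Y$ of genus at least~$3$, and let~$\cT$ be its Teichm\"uller space. Two non-trivial elements of~$\Lambda$ are \emph{twins} if their closed geodesics have the same length at every point of~$\cT$. We call a point of~$\cT$ \emph{generic} if it is non-arithmetic and if any two elements of equal length at this point are twins. The remaining points lie in a countable union of proper real-analytic subsets of~$\cT$.

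\begin{theorem}
\label{thm:generic}
Let~$Y$ be a generic hyperbolic surface of genus at least~$3$.
\begin{enumerate}[(i)]
\item Two finite connected coverings of~$Y$ are isospectral if and only if the corresponding subgroups of~$\Lambda$ are Gassmann equivalent.
\item The largest number of non-isometric, mutually isospectral connected coverings of~$Y$ of degree at most~$n$ is~$2^{(1/4+o(1))(\log n)^2}$.
\end{enumerate}
\end{theorem}

There are arbitrarily large sets of non-conjugate twins~\cite{Hor,Ran}. The following proposition allows us to avoid them.

\begin{prop}
\label{prop:twins}
Every element of a finite quotient~$Q$ of~$\Lambda$ is the image of some~$\gamma\neq1$ all of whose twins are conjugate to~$\gamma$ or to~$\gamma^{-1}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
One implication in~(i) is Sunada's theorem. Conversely, by Huber's theorem~\cite[Chapter~9]{Bus}, the spectrum of a covering determines, for each~$\ell>0$, the sum of the primitive lengths of its oriented closed geodesics of length~$\ell$. This sum is equal to
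\[
\sum_{[\gamma]\,:\,\ell(\gamma)=\ell}\chi(\gamma)\,\ell(\gamma_0)\,,
\]
where~$[\gamma]$ runs over conjugacy classes of~$\Lambda$, the element~$\gamma_0$ is the primitive root of~$\gamma$, and~$\chi$ is the character of~$1^\#$. For~$\gamma$ as in Proposition~\ref{prop:twins} and~$\ell=\ell(\gamma)$, genericity reduces this sum to~$2\chi(\gamma)\ell(\gamma_0)$. The characters of two isospectral coverings factor through a common finite quotient~$Q$, so they agree. Point~(ii) now follows from Theorem~\ref{thm:main}, isometric coverings being dealt with as in the proof of Corollary~\ref{cor:surfaces}.
\end{proof}

We need some notation for the proof of the proposition. Let~$a\in\Lambda$ represent a co-oriented non-separating simple closed geodesic, with axis~$\widetilde a$. Cutting~$Y$ along it gives a surface~$Y_0$ with two boundary components~$a^+$ and~$a^-$. Let~$U$ be the set of~$u\in\Lambda$ such that~$u\widetilde a$ lies on the positive side of~$\widetilde a$, the line~$\widetilde a$ lies on the negative side of~$u\widetilde a$, and no lift of~$a$ separates these two lines. The double cosets~$\langle a\rangle u\langle a\rangle$ with~$u\in U$ correspond to the homotopy classes of arcs in~$Y_0$ from~$a^+$ to~$a^-$. We call~$u$ \emph{simple} if this arc is simple. An element of~$\Lambda$ is conjugate to a product of~$\nu\ge1$ elements of~$U$ exactly when its geodesic crosses~$a$ precisely~$\nu$ times, always positively.

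Given a point of~$\cT$, realise~$\Lambda$ in~$\operatorname{PSL}_2(\mathbb R)$ so that~$a=\diag(\lambda,\lambda^{-1})$ with~$\lambda>0$, $\lambda\neq1$, and so that the positive side of~$\widetilde a$ is the right-hand quadrant. Every~$u\in U$ maps~$[0,\infty]$ into~$(0,\infty)$, so it is represented by a matrix
\[
u=\begin{pmatrix}p&q\\r&s\end{pmatrix}\qquad\text{with }p,q,r,s>0\text{ and }ps-qr=1\,.
\]
The length~$d(u)$ of the geodesic arc orthogonal to the boundary in the corresponding class satisfies~$\cosh d(u)=1+2qr$. Only finitely many double cosets have~$d(u)$ below a given bound.

\begin{lemma}
\label{lemma:arcs}
\begin{enumerate}[(i)]
\item The group~$\Lambda$ is generated by~$a$ and finitely many simple elements of~$U$.
\item If~$u\in U$ is simple and~$u'\in U$ satisfies~$d(u')=d(u)$ on all of~$\cT$, then~$u'\in\langle a\rangle u\langle a\rangle$.
\end{enumerate}
\end{lemma}

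\begin{proof}
Fix a simple arc from~$a^+$ to~$a^-$, given by~$u_0\in U$. Then~$\Lambda$ is generated by~$u_0$ and~$\pi_1(Y_0)$. The latter group is generated by~$a$ and by simple loops~$g$ that meet the arc only at its initial point, and lie on one side of it near this point. For each such loop, one of~$gu_0$ and~$g^{-1}u_0$ is simple. This proves~(i).

For~(ii), a neighbourhood of~$a^+$, $a^-$ and the arc~$u$ is a pair of pants. Let the length of its third boundary geodesic tend to~$0$, with the length of~$a$ fixed. Then~$d(u)$ stays bounded. By the collar lemma, the geodesic arc of~$u'$ eventually lies in this pair of pants. There, the simple arc is the unique shortest one from~$a^+$ to~$a^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twins}]
We work at a fixed point of~$\cT$, chosen outside countably many proper analytic subsets so that two conditions hold: the surface has no non-trivial orientation-preserving isometry, and~$d(u)=d(u')$ at this point implies~$d(u)=d(u')$ on~$\cT$. The first condition is where we need the genus to be at least~$3$.

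Consider a product~$\gamma=u_1\cdots u_\nu$ of~$\nu\ge3$ elements of~$U$, with indices taken modulo~$\nu$. Denote the entries of~$u_j$ by~$p_j,q_j,r_j,s_j$, and set
\[
w_j=\frac{q_j\,r_{j+1}}{p_j\,p_{j+1}}\,,\qquad\kappa_j=\frac1{q_jr_j}\,.
\]
Replacing~$u_j$ by~$u_ja^e$ multiplies~$w_j$ by~$\lambda^{-2e}$, and does not change the other~$w_l$ or any~$\kappa_l$. A Fenchel--Nielsen twist along~$a$ replaces each~$u\in U$ by~$u\diag(y,y^{-1})$, for some~$y>0$. Expanding the product, the trace of~$\gamma$ becomes
\[
y^\nu\prod_jp_j\cdot\Big(1+y^{-2}\sum_jw_j+y^{-4}\Big(\sum_{j<l}w_jw_l+\sum_j\kappa_jw_{j-1}w_j\Big)+\dots+y^{-2\nu}\prod_j\frac{s_j}{p_j}\Big)\,.
\]

Twins have the same geometric intersection number with every simple closed curve, and the same homology class up to sign~\cite{Lei}. Up to conjugation and inversion, a twin of~$\gamma$ is therefore a product~$\gamma'=u_1'\cdots u_\nu'$ of the same number of elements of~$U$. The two traces agree for all~$y$. Comparing the extreme coefficients gives
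\begin{equation}
\label{equ:extreme}
\prod_j(1+q_j'r_j')=\prod_j(1+q_jr_j)\,,
\end{equation}
and comparing the next two gives
\begin{equation}
\label{equ:coeff}
\sum_jw_j'=\sum_jw_j\,,\qquad\sum_{j<l}w_j'w_l'+\sum_j\kappa_j'w_{j-1}'w_j'=\sum_{j<l}w_jw_l+\sum_j\kappa_jw_{j-1}w_j\,.
\end{equation}

We now choose~$\gamma$. Since~$Q$ is finite, the given element of~$Q$ is the image of a product~$\prod_{j=1}^\nu b_ja^{e_j}$, where the~$b_j$ are among the simple generators of Lemma~\ref{lemma:arcs}. We may assume that~$\nu\ge3$ and that each of these generators occurs. For an integer~$m\ge1$, set
\[
u_j=b_j\,a^{e_j+|Q|m^j}\,,\qquad\gamma_m=u_1\cdots u_\nu\,.
\]
The image of~$\gamma_m$ in~$Q$ and the numbers~$\kappa_j$ do not depend on~$m$, while~$w_j$ is a constant multiple of~$\lambda^{-2|Q|m^j}$.

Suppose that for infinitely many~$m$, the element~$\gamma_m$ has a twin~$\gamma'=u'_1\cdots u'_\nu$ which is not conjugate to it. By~\eqref{equ:extreme}, the lengths~$d(u_j')$ are bounded. Passing to a subsequence, we can assume that the double cosets of the~$u_j'$ do not depend on~$m$. Each~$w_j'$ then lies in a fixed multiple of~$\lambda^{2\Z}$. Along a further subsequence, the ratio of any two of the numbers~$w_j,w_l'$ is constant, or tends to~$0$ or to~$\infty$. Let us say that two terms have the same \emph{scale} if their ratio is constant.

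In a linear relation with constant coefficients between such terms, the terms of largest scale must cancel among themselves, and by induction so must those of each scale. Apply this to the first equation in~\eqref{equ:coeff}. The numbers~$w_1,\dots,w_\nu$ are positive and have distinct scales, so each of these scales contains at least one~$w_l'$, hence exactly one. The~$w_l'$ are thus a permutation of the~$w_j$. The second equation now reads
\[
\sum_j\kappa_j'w_{j-1}'w_j'=\sum_j\kappa_jw_{j-1}w_j\,.
\]
The products~$w_jw_l$ with~$j<l$ also have distinct scales, so the terms on the two sides match one by one. The permutation therefore preserves adjacency in the cyclic order. After a cyclic shift of the~$u_j'$, we are in one of two cases.

In the first case, we have~$w_j'=w_j$ and~$\kappa_j'=\kappa_j$ for all~$j$. By our choice of metric and Lemma~\ref{lemma:arcs}~(ii), the element~$u_j'$ lies in~$\langle a\rangle u_j\langle a\rangle$. So~$\gamma'$ is conjugate to~$\prod_ju_ja^{n_j}$ for some integers~$n_j$, with~$w_j'=\lambda^{-2n_j}w_j$. All the~$n_j$ vanish, and~$\gamma'$ is conjugate to~$\gamma_m$, a contradiction.

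In the second case, we have~$w_j'=w_{-j}$ and~$\kappa_j'=\kappa_{1-j}$ for all~$j$. Now~$u_j'$ lies in~$\langle a\rangle u_{1-j}\langle a\rangle$, and the equality~$w_j'=w_{-j}$ shows that
\[
q_{1-j}\,r_{-j}\in\lambda^{2\Z}\,q_{-j}\,r_{1-j}\,.
\]
Hence, all the ratios~$q_j/r_j$ agree modulo~$\lambda^{2\Z}$. Multiplying each~$u_j$ on the right by a power of~$a$, we can make them equal. After conjugation by a diagonal matrix, the group~$\Lambda$ is then generated by symmetric matrices, namely~$a$ and these modified~$u_j$. The half-turn~$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ conjugates every symmetric matrix of determinant~$1$ to its inverse, so it normalises~$\Lambda$. As~$\Lambda$ is torsion-free, it induces a non-trivial isometry of the surface, contradicting our choice of metric.

We conclude that~$\gamma_m$ has the required property for all large~$m$.
\end{proof}

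\subsection{Number fields}
\label{sub:fields}

We end with the setting in which Gassmann equivalence first appeared.

\begin{corollary}
\label{cor:fields}
The largest number of non-isomorphic number fields of degree at most~$n$ with the same Dedekind zeta function is~$2^{(1/4+o(1))(\log n)^2}$.
\end{corollary}

\begin{proof}
Consider finitely many number fields inside a finite Galois extension of~$\mathbb Q$ with group~$G$. Two of them are isomorphic if and only if the corresponding subgroups of~$G$ are conjugate. They have the same zeta function if and only if these subgroups are Gassmann equivalent~\cite[Theorem~1]{Per}. The upper bound thus follows from Theorem~\ref{thm:main}. So does the lower bound, since every finite~$2$-group is a Galois group over~$\mathbb Q$ by Shafarevich's theorem~\cite[Section~9.6]{NSW}.
\end{proof}

\end{document}
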